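\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mi}{M^{\mathrm{int}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Coefficient determination for non-linear Schr\"odinger equations]{An elementary proof of coefficient determination for non-linear Schr\"odinger equations on manifolds}
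\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of $V(t,x)$ and $\beta(t,x)$ in the equation $(i\p_t+\Delta_g+V)u+\beta u^2=f$ on a compact Riemannian manifold, from sources and measurements near the boundary. Lassas, Oksanen, Sahoo, Salo and Tetlow proved uniqueness on admissible manifolds by means of three interacting Gaussian beams. We give a short, self-contained proof that uses neither Gaussian beams nor stationary phase. It rests on one energy estimate for a free wave packet and one application of the Cauchy--Schwarz inequality over a family of geodesics. The proof needs weaker geometric assumptions and also covers the Gross--Pitaevskii equation on manifolds.
\end{abstract}
\subjclass[2020]{Primary 35R30, 35Q55}
\keywords{Inverse problem, nonlinear Schr\"odinger equation, wave packet}
\maketitle

\section{Introduction and main results}

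Fix $T>0$ and a compact Riemannian manifold $(M,g)$ with smooth boundary, interior $\Mi$ and dimension $n\ge2$. Measurements take place in a neighbourhood $\Omega$ of $\p M$, which we may take to be open by passing to its interior. Our coefficients and sources are complex valued and belong, respectively, to
\[
\Cc=\{b\in C^\infty([0,T]\times M): b=0\text{ on }[0,T]\times\Omega\},\qquad
\Fc=C_c^\infty\big((0,T)\times(\Omega\cap\Mi)\big).
\]
Write $\Delta=\Delta_g$ for the Laplace--Beltrami operator. Given $V,\beta\in\Cc$ and a small source $f\in\Fc$, let $u$ solve
\begin{equation}\label{NLS}
\begin{cases}
(i\p_t+\Delta+V)u+\beta u^2=f&\text{in }(0,T)\times M,\\
u|_{x\in\p M}=0,\quad u|_{t=0}=0.
\end{cases}
\end{equation}
The source-to-solution map is
\[
L_{\beta,V}f=u|_{(0,T)\times\Omega}.
\]
We write $L_{\beta_1,V_1}=L_{\beta_2,V_2}$ if, for each $f\in\Fc$, the two maps agree at $\varepsilon f$ for all small $\varepsilon>0$.

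Lassas, Oksanen, Sahoo, Salo and Tetlow \cite{LOSST} showed that this map determines both coefficients on a large class of manifolds, provided that $\beta$ does not vanish on the support of $V$. We use this condition in the form
\begin{equation}\label{support}
\beta_j\ne0\quad\text{almost everywhere on }\supp V_j,\qquad j=1,2.
\end{equation}
Their coefficients lie in $\Cc$, and their sources fill a neighbourhood of zero in a Sobolev space containing $\Fc$. Hence their hypotheses imply ours. The purpose of this article is to give a short and elementary proof of their results. The Euclidean result is the following; in \cite[Theorem 1.1]{LOSST} the domain is also assumed to be convex.

\begin{theorem}\label{th:euclid}
Let $M\subset\R^n$ be a compact domain with smooth boundary, and let $\beta_j,V_j\in\Cc$ satisfy \eqref{support}. If $L_{\beta_1,V_1}=L_{\beta_2,V_2}$, then $(\beta_1,V_1)=(\beta_2,V_2)$.
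\end{theorem}

On a manifold we need an assumption on the geodesics. Let $\gamma_{p,\xi}$ denote the geodesic with initial point $p$ and initial velocity $\xi$.

\begin{definition}\label{def:weak}
We call $(M,g)$ \emph{weakly admissible} if at each $p\in\Mi$ there are orthonormal vectors $\xi_1,\xi_2\in T_pM$ such that
\begin{enumerate}
\item[(i)] $\gamma_{p,\xi_1}$ reaches $\p M$ in both directions without returning to $p$;
\item[(ii)] $\gamma_{p,\xi_2}$ reaches $\p M$ in the backward direction.
\end{enumerate}
\end{definition}

Admissibility in the sense of \cite[Definition 1.1]{LOSST} asks for more. There, for small $\lambda>0$, each of the three geodesics with directions $\xi_1$, $\xi_2$ and $\sqrt{1-\lambda^2}\,\xi_1+\lambda\xi_2$ must run from boundary to boundary, be non-tangential and pass through $p$ only once, and $p$ must be the only point common to all three. Thus every admissible manifold is weakly admissible.

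The converse fails. Let $M\subset\mathbb S^2$ be a cap about the north pole with radius in $(\pi/2,3\pi/4)$. It is not admissible, as observed in \cite{LOSST}. However, the two great circles through $p$ at angles $\pm\pi/4$ to a meridian are orthogonal, and both come within distance $\pi/4$ of the south pole. They therefore leave $M$, so $M$ is weakly admissible.

The next theorem contains the main result of \cite{LOSST}, which is Theorem 1.2 there.

\begin{theorem}\label{th:main}
Let $(M,g)$ be weakly admissible and let $\beta_j,V_j\in\Cc$. If $L_{\beta_1,V_1}=L_{\beta_2,V_2}$, then
\begin{equation}\label{conclusion}
\beta_1=\beta_2\quad\text{and}\quad\beta_1(V_1-V_2)=0\qquad\text{in }(0,T)\times M.
\end{equation}
If \eqref{support} holds as well, then $(\beta_1,V_1)=(\beta_2,V_2)$.
\end{theorem}

In \cite{LOSST}, three Gaussian beams of high order meet at a point, and the coefficients are read from the first two terms of a stationary phase expansion. The sources of these beams depend on the unknown $V$. A separate double induction is therefore needed to show that the data determine all the amplitudes in $\Omega$.

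Our proof handles one wave packet at a time, to leading order in $L^2$, with sources that do not depend on the coefficients. Let $S_j$ be the solution operator of $i\p_t+\Delta+V_j$. Sending a packet across $M$ in the twice linearized equation shows that, for \emph{every} source $f$, the function
\[
\beta_1S_1f-\beta_2S_2f
\]
integrates to zero over all geodesics close to $\gamma_{p,\xi_1}$. We then let $f$ launch a packet along $\gamma_{p,\xi_2}$. When this packet reaches $p$, its wave fronts are tangent to $\gamma_{p,\xi_1}$, so its integrals over those geodesics exhibit no cancellation. This forces $\beta_1=\beta_2$ at $p$. The same argument, applied to the exact identity $S_1-S_2=S_1(V_2-V_1)S_2$, determines the potential.

The argument also applies to the Gross--Pitaevskii equation
\begin{equation}\label{GP}
\begin{cases}
(i\p_t+\Delta+V)u+\beta|u|^2u=f&\text{in }(0,T)\times M,\\
u|_{x\in\p M}=0,\quad u|_{t=0}=0,
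\end{cases}
\end{equation}
which is treated in \cite[Theorem 1.3]{LOSST} for convex Euclidean domains.

\begin{theorem}\label{th:GP}
Theorems \ref{th:euclid} and \ref{th:main} remain true when $L_{\beta,V}$ is the source-to-solution map of \eqref{GP}.
\end{theorem}

\subsection{Earlier studies and related results}
For the linear Schr\"odinger equation, time-dependent potentials were recovered by Eskin \cite{Esk}, with H\"older stability in \cite{KS} and, on simple manifolds, in \cite{KT}. Non-linear equations on Euclidean domains are studied with partial data in \cite{LLZ,LUY}, and reconstruction formulas are given in \cite{KNV}. On admissible manifolds we know of no proof other than that of \cite{LOSST}. Its three-wave scheme was recently carried over to a fourth order equation \cite{MPS}. Intersecting Gaussian beams are also used for the stationary equation at large frequency \cite{KMSSS}.

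Several ideas below come from earlier work. From \cite{LOSST} we take the pair of orthogonal geodesics and the last step, in which a truncated integral of $V$ is differentiated. In that paper the ratio $\lambda$ of two frequencies tends to zero after the high frequency limit. Our argument can be viewed as taking these limits in the opposite order. Higher order linearization was developed in \cite{KLU,FO,LLLS}, and regarding $\beta u$ as an unknown potential is in the spirit of Isakov's linearization \cite{Isa}. That fast wave packets measure line integrals is the principle of Enss and Weder \cite{EW}; see \cite{HMG,MZ} for non-linear versions.

The concentration of wave packets on classical trajectories is well known \cite{Hag}. We prove the form we need by the modulated energy method of Brenier \cite{Bre}; compare \cite{BJ,LZ} for Schr\"odinger equations. Lemma \ref{lem:average} is an elementary instance of the principle that a ray transform detects oscillations conormal to the rays \cite{Qui,SU}. None of the results of these papers is used in the proofs.

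Section \ref{sec:map} treats the direct problem and its linearization. Theorems \ref{th:euclid} and \ref{th:main} are proved in Section \ref{sec:geometric}, and Theorem \ref{th:GP} in Section \ref{sec:GP}.

\section{The source-to-solution map}\label{sec:map}

In this section we expand the solution for small sources. Let $N(u)=u^2$ and $\nu=2$ in the case of \eqref{NLS}, and let $N(u)=|u|^2u$ and $\nu=3$ in the case of \eqref{GP}. We write $\norm{\cdot}$ for the norm of $L^2(M)$ and $e^{it\Delta}$ for the unitary group of the Dirichlet Laplacian. Solutions are understood in $C([0,T];L^2(M))$ through Duhamel's formula. In particular, the solution $u=S_VF$ of $(i\p_t+\Delta+V)u=F$ with zero initial and boundary values is defined by
\begin{equation}\label{duhamel}
u(t)=-i\int_0^te^{i(t-t')\Delta}(F-Vu)(t')\,\df t'.
\end{equation}

\begin{proposition}\label{prop:direct}
Let $V,\beta\in\Cc$ and $f\in\Fc$. The operator $S_V$ is well defined on $C([0,T];L^2(M))$, the function $S_Vf$ is smooth, and
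\begin{equation}\label{energy}
\norm{(S_VF)(t)}\le C\int_0^t\norm{F(t')}\,\df t'.
\end{equation}
For small $\varepsilon>0$, the non-linear problem with source $\varepsilon f$ has a unique bounded solution, and uniformly on $[0,T]\times M$ it satisfies
\begin{equation}\label{expansion}
u=\varepsilon S_Vf-\varepsilon^\nu S_V\big(\beta N(S_Vf)\big)+O(\varepsilon^{\nu+1}).
\end{equation}
\end{proposition}

\begin{proof}
For an integer $m\ge0$, let $D_m$ be the domain of $\Delta^m$ and put $Y_m=C([0,T];D_m)$. By elliptic regularity, $D_m$ is a closed subspace of $H^{2m}(M)$. It contains every $H^{2m}$ function that vanishes near $\p M$, so multiplication by an element of $\Cc$ is bounded on $Y_m$. Since $e^{it\Delta}$ preserves the graph norm of $D_m$, Picard iteration solves \eqref{duhamel} uniquely and shows that $S_V$ is bounded on every $Y_m$. Gronwall's inequality gives \eqref{energy}. The function $S_Vf$ lies in every $Y_m$, and by the equation so do its time derivatives. Hence it is smooth.

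Now take $2m>n/2$, so that $H^{2m}(M)$ is an algebra of bounded functions. For small $\varepsilon$, the map $u\mapsto S_V(\varepsilon f-\beta N(u))$ is a contraction on a ball of radius $C\varepsilon$ in $Y_m$. Its fixed point satisfies $u=\varepsilon S_Vf+O(\varepsilon^\nu)$, and substituting this into $N(u)$ gives \eqref{expansion}. Finally, \eqref{energy} shows that two bounded solutions satisfy $\norm{(u-\tilde u)(t)}\le C\int_0^t\norm{u-\tilde u}\,\df t'$, so they coincide.
\end{proof}

The solutions considered in \cite{LOSST} are bounded, so they agree with ours. Writing $S_j=S_{V_j}$, we see from \eqref{expansion} that $L_{\beta_1,V_1}=L_{\beta_2,V_2}$ implies, for all $f\in\Fc$,
\begin{equation}\label{data}
S_1f=S_2f,\qquad S_1\big(\beta_1N(S_1f)\big)=S_2\big(\beta_2N(S_2f)\big)\qquad\text{in }(0,T)\times\Omega.
\end{equation}

\section{The geometric case}\label{sec:geometric}

We show in subsection \ref{sub:packets} that a free wave packet follows a geodesic, and in subsection \ref{sub:sources} that it can be launched from $\Omega$. Subsection \ref{sub:average} concerns its integrals over the geodesics that cross it. The three lemmas are combined in subsection \ref{sub:proof}.

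Throughout, $h>0$ is small and constants are independent of $h$. In identities between functions on $M$, the symbol $O(\cdot)$ refers to the $L^2(M)$ norm.

\subsection{Wave packets}\label{sub:packets}
Fix a radial function $\chi\in C_c^\infty(\R^n)$ with $\chi\ge0$, $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. For $p\in\Mi$ and a unit vector $\xi\in T_pM$, the \emph{wave packet at $(p,\xi)$} is given in normal coordinates centred at $p$ by
\[
\phi_h(x)=h^{-n/4}e^{i\xi\cdot x/h}\chi(x/\sqrt h).
\]
Note that $\norm{\phi_h}\to\norm{\chi}_{L^2(\R^n)}>0$ as $h\to0$.

\begin{lemma}\label{lem:packet}
Let $\gamma:[-\ell,0]\to\Mi$ be a unit speed geodesic, let $\phi_h$ be the wave packet at $(p,\xi)=(\gamma(0),\dot\gamma(0))$, and let $v(s)=e^{ish\Delta/2}\phi_h$. Then for every $b\in C^\infty(M)$,
\[
b\,v(s)=b(\gamma(s))\,v(s)+O(\sqrt h)\qquad\text{uniformly for }s\in[-\ell,0].
\]
In particular, $b\,\phi_h=b(p)\phi_h+O(\sqrt h)$.
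\end{lemma}

\begin{proof}
Let $y(s,x)\in\R^n$ be the normal coordinates of $x$ centred at $\gamma(s)$, with respect to a parallel orthonormal frame. In this frame $\dot\gamma(s)$ has the constant components $\xi$. Choose smooth real functions $\psi,\rho$ on $[-\ell,0]\times M$ with
\[
\psi=\xi\cdot y,\qquad\rho=|y|^2\qquad\text{near the curve }\Gamma=\{(s,\gamma(s))\},
\]
such that $\psi=0$ near $\p M$ and $\rho>0$ off $\Gamma$. A smooth function or vector field that vanishes on $\Gamma$ is then bounded by $C\rho^{1/2}$.

Put $X=\nabla\psi$ and $E=\p_s\psi+\frac12|X|^2$. Since $X(s,\gamma(s))=\dot\gamma(s)$, the field $\p_s+X$ is tangent to $\Gamma$. Hence $(\p_s+X)y=0$ on $\Gamma$. Moreover, $\nabla E=\p_sX+\nabla_XX$ is equal on $\Gamma$ to the acceleration of $\gamma$, which is zero. Therefore
\begin{equation}\label{weights}
|\nabla\rho|+|\nabla E|\le C\rho^{1/2},\qquad|(\p_s+X)\rho|\le C\rho.
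\end{equation}

The smooth function $a=e^{-i\psi/h}v$ has constant $L^2$ norm and satisfies
\[
\p_sa=\frac{ih}2\Delta a-Xa-\frac12(\Delta\psi)a-\frac ihEa.
\]
On $\p M$ we have $a=\Delta a=0$ and $X=0$, so integration by parts produces no boundary terms. With $\pair{\cdot,\cdot}$ the complex bilinear extension of $g$, we obtain
\begin{align*}
\frac{\df}{\df s}\int_M\rho|a|^2&=\int_M(\p_s\rho+X\rho)|a|^2+h\im\int_M\bar a\pair{\nabla\rho,\nabla a},\\
\frac{\df}{\df s}\int_M|\nabla a|^2&=\frac2h\im\int_Ma\pair{\nabla E,\nabla\bar a}-2\int_M\nabla^2\psi(\nabla a,\nabla\bar a)-\re\int_Ma\pair{\nabla\Delta\psi,\nabla\bar a}.
\end{align*}
In the second identity the term $\frac{ih}2\Delta a$ contributes $\re(-ih\norm{\Delta a}^2)=0$, and we have dropped the integral of $X|\nabla a|^2+(\Delta\psi)|\nabla a|^2=\dv(|\nabla a|^2X)$.

By \eqref{weights}, the energy $\Ec(s)=\int_M(\rho|a|^2+|h\nabla a|^2)$ thus obeys
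\[
|\Ec'|\le C\int_M\Big(\rho|a|^2+|h\nabla a|^2+(\rho^{1/2}+h)|a|\,|h\nabla a|\Big)\le C(\Ec+h^2).
\]
As $a(0,x)=h^{-n/4}\chi(x/\sqrt h)$, we have $\Ec(0)\le Ch$. Gronwall's inequality gives $\Ec\le Ch$ on $[-\ell,0]$. The lemma follows because $|v|=|a|$ and $|b-b(\gamma(s))|\le C\rho^{1/2}$.
\end{proof}

\subsection{Construction of the boundary sources}\label{sub:sources}
The packet travels along $\gamma$ in a time of order $h$, which is too short for a potential to affect it at leading order. One source therefore serves for all potentials.

\begin{lemma}\label{lem:source}
Let $\gamma$ and $\phi_h$ be as in Lemma \ref{lem:packet}, with $\gamma(-\ell)\in\Omega$, and let $t_0\in(0,T)$. There are sources $f_h\in\Fc$ such that for all $V,W,b\in\Cc$,
\begin{align}
(S_Vf_h)(t_0)&=\phi_h+O(\sqrt h),\label{first}\\
\frac{2i}h\,S_W(b\,S_Vf_h)(t_0)&=\Big(\int_{-\ell}^0b(t_0,\gamma(r))\,\df r\Big)\phi_h+O(\sqrt h).\label{second}
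\end{align}
\end{lemma}

\begin{proof}
Write $t=t_0+hs/2$, so that $i\p_t=\frac{2i}h\p_s$ and $(i\p_t+\Delta)v=0$. By \eqref{energy}, only times with $s\le0$ matter. Suppose that a source $F=F_h$ and a fixed smooth function $\mu(s)$ both vanish for $s\le-\ell$. We claim that for any $V\in\Cc$, with errors uniform in $s\in[-\ell,0]$,
\begin{equation}\label{rule}
F=\mu'v+O(\sqrt h)\quad\Longrightarrow\quad\frac{2i}hS_VF=\mu v+O(\sqrt h).
\end{equation}
Indeed, $(i\p_t+\Delta+V)(\mu v)=\frac{2i}h\mu'v+V\mu v$, and hence
\[
\frac{2i}hS_VF-\mu v=S_V\Big(\frac{2i}h(F-\mu'v)-V\mu v\Big).
\]
The source on the right has norm $O(h^{-1/2})$ and acts for a time at most $h\ell/2$. So \eqref{rule} follows from \eqref{energy}.

Choose $\ell'\in(0,\ell)$ with $\gamma([-\ell,-\ell'])\subset\Omega$, and $\eta\in C_c^\infty(\Omega\cap\Mi)$ equal to $1$ on this arc. Let $\theta\in C^\infty(\R)$ be $0$ for $s\le-\ell$ and $1$ for $s\ge-\ell'$. Define
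\[
f_h=\frac{2i}h\,\theta'(s)\,\eta\,v(s),
\]
which lies in $\Fc$ for small $h$. Lemma \ref{lem:packet} gives $\theta'\eta v=\theta'v+O(\sqrt h)$. Then \eqref{rule} with $\mu=\theta$ gives $S_Vf_h=\theta v+O(\sqrt h)$, and at $s=0$ this is \eqref{first}.

Next, $|b(t,x)-b(t_0,x)|\le Ch$ for $s\in[-\ell,0]$, and $b(t_0,\gamma(s))=0$ wherever $\theta(s)\ne1$. Using Lemma \ref{lem:packet} again, we find
\[
b\,S_Vf_h=b(t_0,\gamma(s))\,v+O(\sqrt h).
\]
Now \eqref{second} follows from \eqref{rule} with the potential $W$ and $\mu(s)=\int_{-\ell}^sb(t_0,\gamma(r))\,\df r$.
\end{proof}

\subsection{Integration across a wave packet}\label{sub:average}
A \emph{chord} is a geodesic segment in $\Mi$ with both endpoints in $\Omega$. We call a unit vector $\xi\in T_pM$ \emph{visible} if there is a unit speed chord $\sigma:J\to\Mi$, with $0$ in the interior of $J$, such that $\sigma^{-1}(p)=\{0\}$ and $\omega=\dot\sigma(0)$ is orthogonal to $\xi$.

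Given such a chord, let $\sigma_z:J\to\Mi$ be the geodesic with initial data $z\in TM$. For all $z$ near $(p,\omega)$ it is again a chord, and there is $\kappa>0$ independent of $z$ with
\begin{equation}\label{noreturn}
d(\sigma_z(r),\sigma_z(0))\ge\kappa|r|,\qquad r\in J,
\end{equation}
where $d$ is the Riemannian distance. For small $|r|$ this holds because short geodesics minimize length. For the remaining $r$ it follows from $\sigma(r)\ne p$ by compactness. Every unit vector near $(p,\xi)$ is orthogonal to a unit vector near $(p,\omega)$, so \eqref{noreturn} shows that \emph{visibility is an open condition}.

\begin{lemma}\label{lem:average}
Let $\phi_h$ be the wave packet at a visible vector $(p,\xi)$, and let $c\in\mathbb C$. Suppose that the functions $F_h\in C(M)$ integrate to zero over every chord and that $F_h=c\,\phi_h+O(\sqrt h)$. Then $c=0$.
\end{lemma}

\begin{proof}
Put $\delta=\sqrt h$ and $R=F_h-c\phi_h$. In normal coordinates at $p$, let
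\[
B=\{z=(x,\zeta):|x|<\delta/4,\ |\zeta-\omega|<\delta/4\}\subset TM,
\]
and take $z\in B$. By \eqref{noreturn}, $\sigma_z(r)$ can lie in $\supp\phi_h$ only if $|r|\le C\delta$. For such $r$ we have $\sigma_z(r)=x+r\zeta+O(\delta^3)$, since the Christoffel symbols vanish at $p$. Thus $\chi(\sigma_z(r)/\delta)$ equals $1$ for $|r|\le\delta/2$ and vanishes for $|r|\ge3\delta$. As $\xi\cdot\omega=0$, the phase varies little on the support:
\[
\frac{|\xi\cdot(\sigma_z(r)-x)|}h\le\frac{|r|\,|\zeta-\omega|}{\delta^2}+C\delta\le\frac34+C\delta\le1,\qquad|r|\le3\delta.
\]
Since $\cos1>\frac12$, it follows that $|\int_J\phi_h(\sigma_z(r))\,\df r|\ge\frac12\delta^{1-n/2}$. But $c\phi_h+R$ integrates to zero over $\sigma_z$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|c|^2\delta^{2-n}\le C\int_J|R(\sigma_z(r))|^2\,\df r,\qquad z\in B.
\end{equation}

We integrate this over $B$, whose volume is comparable to $\delta^{2n}$. Near $(p,\omega)$, the geodesic flow $z\mapsto(\sigma_z(r),\dot\sigma_z(r))$ is a diffeomorphism onto its image, and it and its inverse have derivatives bounded uniformly in $r\in J$. In particular it maps $B$ into a ball of radius $C\delta$ about $(\sigma(r),\dot\sigma(r))$. Changing variables and integrating out the velocity, we get
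\[
\int_B|R(\sigma_z(r))|^2\,\df z\le C\delta^n\int_{d(q,\sigma(r))<C\delta}|R(q)|^2\,\df V_g(q).
\]
For each $q$, the set of $r\in J$ with $d(q,\sigma(r))<C\delta$ has measure $O(\delta)$ uniformly in $q$, because $\sigma$ is a finite union of minimizing arcs. Hence \eqref{CS} and Fubini's theorem yield
\[
|c|^2\delta^{n+2}\le C\delta^{n+1}\norm{R}^2\le C\delta^{n+3}.
\]
Letting $\delta\to0$ gives $c=0$.
\end{proof}

\subsection{Proof of Theorems \ref{th:euclid} and \ref{th:main}}\label{sub:proof}
We state the main step in a form that serves both non-linearities.

\begin{proposition}\label{prop:key}
Let $(M,g)$ be weakly admissible and let $b_j,V_j\in\Cc$. Suppose that for all $f,k\in\Fc$,
\begin{equation}\label{bilinear}
S_1\big(b_1(S_1f)(S_1k)\big)=S_2\big(b_2(S_2f)(S_2k)\big)\qquad\text{in }(0,T)\times\Omega.
\end{equation}
Then $b_1=b_2$ and $b_1(V_1-V_2)=0$.
\end{proposition}

\begin{proof}
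Fix $t_0\in(0,T)$, and for $f\in\Fc$ put
\[
G_f=(b_1S_1f-b_2S_2f)(t_0)\in C^\infty(M).
\]

\textbf{Step 1.} \emph{The function $G_f$ integrates to zero over every chord.}
Apply Lemma \ref{lem:source} to a unit speed chord $\gamma:[-\ell,0]\to\Mi$, and take $k=f_h$ in \eqref{bilinear}, keeping $f$ fixed. By \eqref{second} with $V=W=V_j$ and $b=b_jS_jf\in\Cc$,
\[
\Big|\int_{-\ell}^0G_f(\gamma(r))\,\df r\Big|\;\norm{\phi_h}_{L^2(\Omega)}\le C\sqrt h.
\]
Since $\gamma(0)\in\Omega$, the packet $\phi_h$ is supported in $\Omega$ for small $h$. Hence the integral vanishes.

\smallskip
\textbf{Step 2.} \emph{We have $b_1=b_2$ at time $t_0$.}
Let $p\in M\setminus\Omega$, and let $\xi_1,\xi_2$ be as in Definition \ref{def:weak}. Stopping $\gamma_{p,\xi_1}$ in each direction just before it first meets $\p M$ gives a chord, so $\xi_2$ is visible. In the same way $\gamma_{p,\xi_2}$ restricts to a geodesic $\gamma:[-\ell,0]\to\Mi$ with $\gamma(-\ell)\in\Omega$. From now on let $f_h$ and $\phi_h$ be given by Lemma \ref{lem:source} for this $\gamma$. By \eqref{first} and Lemma \ref{lem:packet},
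\[
G_{f_h}=(b_1-b_2)(t_0,p)\,\phi_h+O(\sqrt h).
\]
Step 1 and Lemma \ref{lem:average} give $b_1(t_0,p)=b_2(t_0,p)$. On $\Omega$ both functions vanish.

\smallskip
\textbf{Step 3.} \emph{If $b_1(t_0,p)\ne0$, then $V_1(t_0,p)=V_2(t_0,p)$.}
Subtracting the equations for $S_1f$ and $S_2f$ gives
\begin{equation}\label{difference}
S_1f-S_2f=S_1\big((V_2-V_1)S_2f\big).
\end{equation}
By Step 2, $G_f$ is $b_1$ times this function, evaluated at $t_0$. Thus \eqref{second} and Lemma \ref{lem:packet} give
\[
\frac{2i}hG_{f_h}=b_1(t_0,p)\Big(\int_{-\ell}^0(V_2-V_1)(t_0,\gamma(r))\,\df r\Big)\phi_h+O(\sqrt h),
\]
and the integral vanishes by Step 1 and Lemma \ref{lem:average}. For $s\le0$ close to $0$, the vector $\dot\gamma(s)$ is still visible and $b_1(t_0,\gamma(s))\ne0$. The same argument applied to $\gamma|_{[-\ell,s]}$ therefore shows that
\[
\int_{-\ell}^s(V_2-V_1)(t_0,\gamma(r))\,\df r=0.
\]
Differentiating from the left at $s=0$ completes the proof.
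\end{proof}

\begin{proof}[Proof of Theorems \ref{th:euclid} and \ref{th:main}]
Polarizing the quadratic identity in \eqref{data} gives \eqref{bilinear} with $b_j=\beta_j$. Proposition \ref{prop:key} then gives \eqref{conclusion}. Consequently $\beta_1=\beta_2=0$ on the open set $\{V_1\ne V_2\}$, which is contained in $\supp V_1\cup\supp V_2$. Under \eqref{support} this set has measure zero, so it is empty. This proves Theorem \ref{th:main}. Theorem \ref{th:euclid} is a special case, since in a compact Euclidean domain any orthonormal pair satisfies Definition \ref{def:weak}.
\end{proof}

\section{The Gross--Pitaevskii equation}\label{sec:GP}

For the cubic non-linearity we absorb one more linear solution into the coefficients $b_j$.

\begin{proof}[Proof of Theorem \ref{th:GP}]
Let $f,k,w\in\Fc$. Apply the cubic identity in \eqref{data} to the source $z_1f+z_2k+z_3w$, where $z_1,z_2,z_3\in\mathbb C$. Comparing the coefficients of $z_1z_2\bar z_3$ gives \eqref{bilinear} with $b_j=\beta_j\overline{S_jw}\in\Cc$. By Proposition \ref{prop:key},
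\[
\beta_1\overline{S_1w}=\beta_2\overline{S_2w},\qquad\beta_1(V_1-V_2)\overline{S_1w}=0\qquad\text{for all }w\in\Fc.
\]
Given $t_0\in(0,T)$ and $p\in M\setminus\Omega$, take for $w$ the source $f_h$ of Step 2 above. By \eqref{first} and Lemma \ref{lem:packet}, the two identities at time $t_0$ become
\[
(\beta_1-\beta_2)(t_0,p)\,\overline{\phi_h}=O(\sqrt h),\qquad\big(\beta_1(V_1-V_2)\big)(t_0,p)\,\overline{\phi_h}=O(\sqrt h).
\]
Letting $h\to0$ proves \eqref{conclusion}. As before, \eqref{support} then gives $V_1=V_2$.
\end{proof}

\begin{remark}
In a Euclidean domain, condition \eqref{support} can be dropped for both equations. By \eqref{data}, the function \eqref{difference} vanishes in $(0,T)\times\Omega$. As in Step 1, formula \eqref{second} shows that $(V_1-V_2)(t_0,\cdot)$ integrates to zero over every chord. Extended by zero, it therefore integrates to zero over every line. Its Fourier transform then vanishes by Fubini's theorem, so $V_1=V_2$.
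\end{remark}

\end{document}
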